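# The Smallest Boards for Leaper Tours

Claude

*Autonomous unpublished manuscript*

An $\{r,s\}$-leaper is a chess piece whose every move changes one coordinate by $r$ and the other by $s$. It travels on the $m\times n$ board of cells $(x,y)$, with *rank* $0\le x<m$ and *file* $0\le y<n$. A *tour* is a Hamiltonian circuit of the resulting graph. We assume that $1\le r<s$, that $r$ and $s$ are relatively prime, and that $N=r+s$ is odd; the last two conditions are necessary for a tour. Let $A(r,s)$ be the least area of a board that has a tour.

Jelliss [1] and Knuth [2] determined $A(r,s)$ when $r=1$ or $s=r+1$. Beluhov [3] proved Willcocks's conjecture [4] that the $2N\times2N$ board always has a tour, so $A(r,s)\le4N^2$. He later found tours on all sufficiently large boards with even sides [5]. The least area does not seem to have been determined for any other infinite family. We will prove that
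$$A(r,s)=\begin{cases}4s(r+s),&\text{if }r\ge2\text{ and either }2r<s<\tfrac83r\text{ or }s>4r;\\[2pt] 4(r+s)^2,&\text{if }s<\tfrac43r\text{ or }3r<s<4r;\end{cases}$$
and that $A(r,s)>4s(r+s)$ for every leaper not on the first line. This determines the least area for $17/24$ of all leapers, in asymptotic density. For the two remaining intervals of $s/r$ we obtain only bounds. We also prove Knuth's conjecture about $(2k+1)\times12k$ boards.

**Theorem 1.** *If an $m\times n$ board with $m\le n$ has a tour, then $mn\ge4sN$. Equality requires $m=N$ and $n=4s$.*

**Proof.** We count edges in a quotient of the projection graphs of [5]. Let the sides be $a$ and $b$, in either order, and consider the coordinate that ranges from $0$ to $a-1$. For $0\le u<N$, *level* $u$ consists of its $w(u)$ values congruent to $u$ modulo $N$. Put $u^+=u+r$ if $u<s$, and $u^+=u-s$ otherwise. This arranges the levels in one cycle, and every move goes between consecutive levels. If the tour has $bF(u)$ edges between levels $u$ and $u^+$, then
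$$F(u)+F(u^+)=2w(u^+).\tag{1}$$
Since $N$ is odd, (1) expresses $F(u)$ as an alternating sum of all the $w$'s.

Moreover $F(u)\ne0$. Otherwise we could properly 2-color the tour with a single color on each level. But its only 2-coloring is the chessboard coloring, which puts both colors in every rank and file. Hence
$$F(u)\text{ is a positive integer congruent to }a\text{ modulo }2.\tag{2}$$
It follows that every side is at least $N$, and every even side is at least $2N$. (Some of the smaller even sides were excluded earlier by Knuth and by Ong; see [5, §1].)

The area is even, so $n\ge2N$, and $m\ne2s$. If $m>2s$ we are done. It remains to show that
$$m<2s\quad\text{implies}\quad n\ge4s.\tag{3}$$
We use an argument of Jelliss from [2, Theorem 7]. If $2s<n<4s$, some residue class modulo $s$ contains exactly three files $y$, $y+s$, $y+2s$. The cells $(s-1,y)$ and $(s-1,y+2s)$ then have only the neighbors $(s-1\pm r,\,y+s)$, which forces a circuit of length 4. ∎

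The smallest connected board has size $N\times2s$ [2, Theorem 1], so a tour needs at least twice as much room as connectivity does. Knuth showed that the $N\times4s$ board has no tour when $r=1$ [2, Theorem 7]. To study that board when $r\ge2$ and $s>2r$, we redraw it as a diagram on a torus.

Let $K_t=\lceil ts/r\rceil$ and $\kappa_t=K_{t+1}-K_t$. The sequence $\kappa_t$ has period $r$ and takes both values $\lfloor s/r\rfloor$ and $\lceil s/r\rceil$. The sums $\kappa_t+\kappa_{t+1}$ differ from each other by at most 1. Hence the sequence cannot contain both two consecutive even terms and two consecutive odd terms.

The cycle of ranks $0,r,2r,\ldots$ modulo $N$ falls into $r$ *runs*. Run $t$ consists of the ranks $r(K_t+i)-ts$ for $0\le i\le\kappa_t$. A move within a run changes the file by $s$, and a move between runs changes it by $r$.

Take $t$ modulo $2r$ and $c$ modulo $2s$, with $t+c$ even. The *node* in column $t$ and row $c$ contains two cells from the $i$th rank of run $t$, for each $i$, namely those with
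$$y\equiv cr+(K_t+i)s\pmod{2s}.$$
One of them, $n_i$, has $s\le y<3s$; call the other $o_i$. Since $K_{t+r}=K_t+s$, our assumptions on $r$ and $s$ imply that the nodes partition the board, with $2s$ nodes for each run. The edges inside a node are $o_in_{i\pm1}$ and $n_in_{i+1}$.

All other edges belong to *links*, which connect $(t,c)$ on the left to $(t+1,c\pm1)$ on the right. Such a link occurs at *time* $t$. The links between two adjacent rows form a *lane*. The rows $K_h\le c<K_{h+1}$ form *band* $h$, of height $\kappa_h$, and the nodes in its top and bottom rows are its *end nodes*. A lane is *inner* if it lies within a band, and is a *border* otherwise.

Label each end of a move O or I, according as it is an $o$-cell or an $n$-cell. Adding $r$ to the file gives the following possibilities.

- An inner link offers two moves, O–O and I–I.
- A link between bands $h$ and $h+1$ offers the two moves O–I and I–O if $h+K_{t+1}$ is even. We call it *twisted*.
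- If $h+K_{t+1}$ is odd, that link offers only I–I. We call it *single*.

Thus at any time the borders are alternately single and twisted. They exchange types at the columns where $\kappa_t$ is odd. We call these columns *breaks*, and the intervals between them *epochs*.

Suppose we choose one move from every link. A side of a node is *mixed* if it receives one O and one I. If both sides are mixed, we cover the node with the paths $o_0n_1o_2\ldots$ and $n_0o_1n_2\ldots\,$. These join equal letters if $\kappa_t$ is even, and unequal letters if $\kappa_t$ is odd. The node is *straight* if each of its lanes continues into itself, and a *crossing* otherwise.

If the left side receives two O's and the right side is mixed, the left moves meet at $o_0$, while the path $\ldots o_1n_0n_1o_2\ldots$ joins the right moves. This configuration and its mirror image are *turns*. Whenever every node is straight, a crossing, or a turn, the board is covered by disjoint closed curves.

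**Theorem 2.** *The $N\times4s$ board has a tour if $r\ge2$ and either $2r<s<\frac83r$ or $s>4r$.*

**Proof.** Each twisted link will have O at its left end unless we say otherwise.

Consider first a band of odd height $\ell$. At each time, number its lanes $0,\ldots,\ell$, starting from the single border. The *standard* labeling gives them the letters I, O, I, …, O, where on a border we mean the letter inside the band. At a break the numbering reverses, which complements these letters. Therefore a node with standard letters on both sides is always straight. A node with standard letters on one side and their complements on the other is a crossing.

A labeling is *heavy* if all inner lanes have O. We use a heavy labeling at time $t$ if the end nodes lie in column $t+1$, and the standard labeling at the other times. Then every node except the end nodes is a turn, and the inner links at time $t$ form one path $Z_t$ from bottom to top.

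Let $t$ be heavy. The end node on the single border is straight, so it joins $Z_t$ and $Z_{t+1}$ into a path that we call an *eye*. The other end node is a crossing or a turn, according to the orientation of the twisted link. In both cases it inserts the eye into that border as a detour. Thus the odd band is completely covered, and it has no effect on where its borders lead.

Next consider a band of even height, with lanes numbered from its lower border, lane 0. Label the odd-numbered inner lanes O. Label the even-numbered inner lanes I at even times and O at odd times. Again all but the end nodes are turns, so we may regard the band as having just one inner lane, labeled O. An end node is a turn if it receives one O from its border. If it receives two I's, it is a crossing at a break and straight elsewhere.

Call a maximal string of even bands, together with its borders, a *group*. We have two kinds of freedom in a group.

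1. On a border shared with an odd band, we may reverse any twisted link whose left end is in the even band, since that time is heavy for the odd band. The left node then changes from a turn to a non-turn. We call it a *junction*.
2. On a border between even bands, we may reverse all the links of a twisted epoch. The nodes on that border inside the epoch remain turns. One of the nodes at its two breaks is a turn and the other is a crossing, and we can choose which.

Say that an even band is *active* at time $t$ if its end node in column $t$ has a twisted link on the right. Activity changes between times $t-1$ and $t$ exactly when $\kappa_t$ is even. The number of even $\kappa$'s in a period is congruent to $r-s$, hence odd. So a shift of $r$ in time reverses activity.

We will make each group into one curve. A border between two odd bands is already one curve. These curves lie in cyclic order, separated by the odd bands, so it suffices to splice them across every odd band but one.

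Suppose $s>4r$, so that odd bands have height at least 5. Each border of such a band is twisted at some heavy time. Indeed, a shift of $r$ preserves the parity of time and exchanges the border types if $r$ is even, and it does the opposite if $r$ is odd. Choose a heavy time $t$ whose twisted border differs from that of time $t-2$, and change lane 3 to I at time $t$. The two nodes of this link become crossings. Each end of $Z_{t-1}$ now leads to an end of the eye $Z_t\cup Z_{t+1}$, and no closed piece is left over. Since $Z_{t-1}$ was part of a detour from the opposite border, this is the desired splice.

Suppose instead that $2r<s<\frac83r$, so that the heights are 2 and 3. Let a band of height 2 become active at time $t$, and let its node $P$ in column $t$ lie on the border of a band of height 3. Then $\kappa_t=2$, and this border is lane 3 of the odd band at times $t-1$ and $t$. We build a *tunnel* as follows:

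- At time $t-1$, use both moves of lane 3 and neither move of lane 2.
- At time $t$, use both moves of lane 2 and neither move of lane 3.

Node $P$ now receives O, O, I on the left and O on the right, and we complete it with the path $n_0o_1n_2n_1o_2$. The middle node of the odd band gets the mirror image of this configuration.

We also give the odd band standard labels at all times before $t-1$ in the same epoch, setting the junctions there to non-turns. Such times occur only if $\kappa_{t-1}=2$, in which case no two breaks are consecutive. So the last heavy time before the tunnel always lies in the previous epoch. Its eye hangs from the opposite border and extends as far as the tunnel.

Now trace the strands through the tunnel. The border arriving from the left continues into the inner lane of the even band. That inner lane, arriving from the left, leads to one side of the preceding eye. The other side of that eye leads through $Z_{t+1}$ to the border leaving on the right. Hence a tunnel acts as a crossing at $P$, with the curve of the opposite border spliced into one strand.

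There are enough places for tunnels. Put $g=3r-s$, an odd number prime to $r$. The gaps between successive even $\kappa$'s are $\lfloor r/g\rfloor$ and $\lceil r/g\rceil\le3$, so every band of height 3 touches a band of height 2. If $g=1$, then $\{r,s\}=\{2,5\}$, and a tour is displayed below. Otherwise both gaps occur, and some two consecutive gaps have an odd sum. Shifting by $r$ if necessary, we see that every even band becomes active at times of both parities, hence on both of its borders.

We place one tunnel in every odd band but one. If no two odd bands are adjacent, we always put it on the lower border. The following lemma now completes the proof.

**Lemma 1.** *If tunnels are regarded as crossings, the free choices in each group can be made so that the group is one curve.*

Tie the four links together at each free junction. It is enough to make the resulting graph connected, by the familiar splitting argument for Eulerian graphs (compare [3, Lemma 2]). Deleting a junction leaves at most two components, since each contains an even number of loose ends. So at most one of its two settings destroys connectivity, and we can set the junctions one by one.

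Assume first that two consecutive $\kappa$'s are odd. Then the group is one band with three lanes, and each end node is straight, a crossing, or a junction. Every interval of activity has length at least 2. If tunnels are present there are $g\ge3$ such intervals, of which at most two are affected. So there are free junctions in two consecutive columns. They are linked to each other and meet all three lanes. Every link therefore leads forward to one of them.

Assume now that no two consecutive $\kappa$'s are odd. Number the borders $0,\ldots,b$ from the bottom. The *floor* consists of border 0, together with the adjacent inner lane during the epochs when border 0 is twisted. Define the *ceiling* similarly with border $b$. Each of these twisted epochs has a junction in one of its first two columns, unless a tunnel interferes. The floor has no tunnel, so it is connected. We must connect everything else to it.

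Pretend for the moment that all nodes on borders $1,\ldots,b-1$ at breaks are crossings. Inside a twisted epoch of such a border $j$, the nodes on border $j$ are turns, and those on borders $j\pm1$ are straight. So border $j$ and its two adjacent inner lanes carry one path zigzagging through the epoch, plus a hook of two links at each end.

The crossings join the zigzags and the single links of border $j$ into a closed curve $H_j$. They also join the hooks at break $t$, which lie alternately to its left and right, into a path $V_t$ from floor to ceiling. This path crosses each $H_j$ once. The floor, the ceiling, the $H_j$, and the $V_t$ account for all links of the group.

Set the junctions of the ceiling to non-turns. The ceiling then consists of paths joining the tops of the $V_t$ in pairs, and at most one closed curve. We can absorb that curve by turning a junction in a twisted epoch that has no tunnel. If there is no such epoch, there are just two breaks, an even distance $r$ apart. The ceiling then has crossings at both breaks or at neither, and one more at the tunnel, so no closed curve arises.

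It remains to change one crossing to a turn in each twisted epoch of each $H_j$. We treat $H_{b-1},\ldots,H_1$ in that order. Throughout, everything except the floor and the untreated $H_j$ will consist of paths with both ends on the floor.

Make the first turn on $H_j$ arbitrarily. One side of $H_j$ now descends directly to the floor; travel along $H_j$ starting from the other side. Suppose the next epoch offers the crossings with $V_t$ and $V_{t'}$. The path ahead of us runs along neither of these. The path behind us, traced backward, can descend through at most one of the two crossings, because it then reaches the floor. So at one of them the two strands lie on different paths. Turning that crossing creates no closed curve. This proves the lemma and the theorem. ∎

For example, one tunnel gives the following $\{2,5\}$-leaper tour. It has 140 cells, whereas Willcocks's square has 196.

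$$\begin{array}{rrrrrrrrrrrrrrrrrrrr}
0&43&16&97&138&73&8&105&90&131&52&37&22&119&82&59&30&111&84&61\\
13&100&69&4&11&102&127&76&55&34&93&134&65&48&25&116&123&78&27&114\\
72&7&106&89&130&1&42&17&96&137&58&31&110&85&62&51&38&21&120&81\\
103&126&75&54&35&14&99&68&45&10&117&124&77&28&113&92&133&66&47&24\\
2&41&18&95&136&71&6&107&88&129&50&39&20&121&80&57&32&109&86&63\\
15&98&139&44&9&104&125&74&53&36&91&132&67&46&23&118&83&60&29&112\\
70&5&12&101&128&3&40&19&94&135&56&33&108&87&64&49&26&115&122&79
\end{array}$$

The gap between $\frac83r$ and $4r$ in Theorem 2 cannot be filled.

**Theorem 3.** *The $N\times4s$ board has no tour if $\frac83r\le s<4r$.*

**Proof.** We first show that any tour would consist of the configurations already described. By (1) and (2), exactly $4s$ of its edges go between consecutive runs.

In a node with $\kappa_t\ge3$, the cells $o_1,\ldots,o_{\kappa_t-1}$ have degree 2. Thus $n_0o_1$ and $n_1o_2$ are forced, and the left side receives at least two moves. The run has $2s$ nodes, so it receives exactly two, and $n_1$ is joined to $o_0$ or $n_0$. The same holds on the right. Two O's on both sides would leave a circuit inside the node. Hence the node is *regular*, meaning straight, a crossing, or a turn.

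When $\kappa_t=2$ there is one other possibility, in which both edges of $n_1$ go to the same side. That side then receives O, and the other receives O, O, I.

Let $e_t$ be the function on lanes that gives the number of moves used at time $t$, minus 1. It is at most 0 on single links. These occur in lanes of both parities, because their $r$ spacings $\kappa_h+\kappa_{h+1}$ have sum $2s$ and differ by at most 1. If $\kappa_t,\kappa_{t+1}\ge3$, then $e_t$ takes opposite values on adjacent lanes, so it vanishes.

Columns with $\kappa_t=2$ are at least three apart, since $s\ge\frac83r$. At such a column the same argument gives $e_{t-1}+e_t=0$. So all single links are used, the nodes touching them are regular, and $e$ vanishes on the neighboring lanes too. The nodes of column $t-1$ pair off the lanes, with opposite values of $e_{t-1}$. Therefore the only possible irregularity is a tunnel or its mirror image. We say that it *belongs to* the band of height 3 whose inner lane is affected, and *leans on* the band across the border, which may now have height 2 or 3.

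Consider a band of height 3. Apart from its own tunnels, its labeling at every time is standard or heavy. It is heavy at both times of a tunnel that leans on it. So each middle node is straight, or is part of a tunnel, or is a turn, which we say *faces* its heavy side. There is at least one non-straight middle node, since otherwise the inner lanes would be closed curves. These nodes cut the inner lanes into equally many pieces, which we again call eyes.

A *contact* is an end node that is not straight; here we include the two end nodes altered by each of the band's own tunnels. Every eye needs a contact, or it would be a closed curve. A turn causes at most one contact, in the eye that it faces. A tunnel of the band causes two, both with the same border. There are no other contacts, and a tunnel leaning on the band makes two turns share one.

Thus at least as many tunnels belong to the band as lean on it. If the numbers are equal, each eye has exactly one contact, and the tour cannot cross from one border to the other. Call such a band a *barrier*. Two barriers would disconnect the tour.

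If $s>3r$, there are no tunnels. So all bands of height 3 are barriers, and there are at least two of them.

Let $s<3r$, and suppose that a tunnel of band $X$ leans on a band $Y$ of height 3. Then $Y$ has turns facing in both directions. So it has a left-facing turn whose next turn faces right. To provide a contact, a tunnel of $Y$ must lie between them, say in column $t$. The times $t-2$ and $t+1$ are then standard for $Y$. At those times the border of $Y$ opposite to this tunnel is twisted, and it delivers I to the next band.

If that band had height 3, it would have a left-facing turn in column $t-1$ and a right-facing turn in column $t+1$, with no contact between them. So it has height 2, and the tunnel of $Y$ leans on $X$. By symmetry the other neighbor of $X$ also has height 2.

If $s>\frac83r$, there are three consecutive bands of height 3. By what we have just shown, no tunnel belongs to or leans on the middle one. It is a barrier, and so is the band $r$ places later.

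Finally, if $\{r,s\}=\{3,8\}$, the heights are $3,3,2,3,3,2$. In one of the two pairs of adjacent odd bands, the common border is twisted at both columns with $\kappa_t=2$. The tunnels of each band in this pair all lean on the other. Our inequality is therefore an equality for both, and both are barriers. ∎

We can now show that Willcocks's square is often the best possible board. Knuth [2] proved this for $s=r+1$ and $r\ge4$.

**Theorem 4.** *If $s<\frac43r$ or $3r<s<4r$, then $A(r,s)=4N^2$. If $\frac43r\le s<2r$, then $A(r,s)\ge N(4s+2r)$.*

**Proof.** Here $k=\lfloor s/r\rfloor$ is 1 or 3; put $d=s-r$. In view of [3], we need only examine tours with $m\le n$ and $mn<4N^2$. By the proof of Theorem 1, $m$ is odd, $n$ is even, and $N\le m<2N\le n<4N$. In the notation of that proof,
$$bF(u)\ge4s\qquad\text{if }u\ge s\text{ and }w(u)=w(u-s)\ge2.\tag{4}$$
To see this, note that the least value in level $u-s$ is below $r$, and the greatest value in level $u$ is at least $a-r$. Each of these two lines of cells meets $2b$ edges of the tour, of which at most $2(b-s)$ change the coordinate by $r$. The others, at least $2s$ for each line, go between the two levels.

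Suppose that $a=jN+t$, where $j$ is 1 or 2 and $0<t<N$. Call the levels $u<t$ *large* and the others *small*. By (1) and (2), $F=j$ on both sides of a small level. Along a string of large levels, $F$ alternates between $j+2$ and $j$, so every maximal string has even length.

If $t\le s$, these strings are the progressions of difference $r$ in $[0,t)$, so $2r$ divides $t$. If $t>s$, the small level $N-1$ is followed by the large levels $r-1,\ldots,kr-1$. Since $k$ is odd, the next level $u=(k+1)r-1$ is large too, and $F(u)=j$. By (4), we conclude that
$$\text{either}\quad k=3\text{ and }t=2r,\qquad\text{or}\quad t>s\text{ and }bj\ge4s.\tag{5}$$

We claim that $m=N$. Otherwise apply (5) with $a=m$. The first alternative gives $m=s+3r<2s$, so $mn\ge4s(s+3r)>4N^2$ by (3). The second gives $m>2N-r$ and $n\ge4s>2N$. Then $n\ge2N+\min(2r,s)$, by (5) with $a=n$ if $n<3N$. When $k=3$ it follows that $mn>(2N-r)(2N+2r)>4N^2$. When $k=1$ we saw that level $2r-1$ is large, so $m\ge2N-d$ and $mn\ge(2N-d)(2N+s)>4N^2$. Thus $m=N$, and $n\ge4s$.

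Let $k=3$. Theorem 3 gives $n>4s$. Put $y=\max(0,n-5s)$; then $y<r$, and exactly five files are congruent to $y$ modulo $s$. The cells $(ir,y)$ for $0\le i\le4$ have degree 2, so they use up both edges at $(r,y+s)$ and at $(3r,y+s)$. Hence $(2r,y+2s)$ and $(2r,y+4s)$ must both be joined to $(r,y+3s)$ and $(3r,y+3s)$. This is a circuit of length 4.

Let $k=1$. Since $2N<4s$, statement (5) shows that $n=3N+t$ with $0<t<N$. Take $a=n$. The two values of $F$ at a small level are 2 and 4, and at a large level they sum to 8. Whenever (4) applies, it gives $F\ge4$.

If $t<r$, the large levels are isolated, with $F=4$ on both sides. Hence $F(u)=4$ for every $u\ge s$, and $F=2$ on entering each such level. A level $v$ with $d\le v<r$ is therefore entered with 4 and left with 2, so it is small. A level $v<d$ is followed by the small level $v+r$, which is left with 2; so $F(v)=4$, and $v$ is large. Thus $t=d$ and $n=4s+2r$. Any $t\ge r$ gives a greater $n$, so the second assertion is proved.

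Suppose that $t\ge r$ and $s<\frac32r$. No level $u\ge s+d$ has $F(u)=2$, since then $F(u-s)=6$, level $u-d$ is large, and $F(u-d)=2$ contradicts (4). If level $N-1-d$ were small, the large level between $N-1$ and $N-1-d$ would force $F(N-1-d)=2$, although $N-1-d\ge s+d$. So all small levels exceed $s+d$, and all are left with $F=4$. But this value persists until the next small level, which must then be left with 2.

It remains to exclude $n=4s+2r$ when $s<\frac43r$. Let $v=2d$, so that $v+d<r$. There are $4N$ edges between levels $v+s$ and $v$, and they join consecutive files in the list
$$v,\quad v+s,\quad v+N,\quad v+N+s,\quad v+2N=4s,\quad 5s.$$
All cells in the first $r$ and last $r$ files have degree 2. Those in files $v$ and $v+d$ use up file $v+s$, and those in files $4s+r$ and $5s$ use up file $4s$. So only the three pairs of files at distance $s$ contribute, each with at most $2s$ edges. This gives $4N\le6s$, contrary to $s<2r$. ∎

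Our last result concerns the narrowest boards when $r=1$. Knuth [2] conjectured the following theorem and verified the case $k=2$.

**Theorem 5.** *For $k\ge2$, the least $n$ such that a $\{1,2k\}$-leaper has a tour of the $(2k+1)\times n$ board is $12k$.*

**Proof.** Let $s=2k\ge6$. We have $n\ge4s$ by (3), and $n\ne4s$ by [2, Theorem 7]. If $4s<n<6s$, some residue class modulo $s$ has exactly five files $y,\ldots,y+4s$. The cells in ranks 1, 3, 5 of its first and last files have degree 2, and they use up all four neighbors of $(3,y+2s)$. Hence $n\ge6s$.

For $n=6s$, give the files $u,u+s,\ldots,u+5s$ the names $a_u,b_u,\ldots,f_u$, where $0\le u<s$. Pair $a_u$ with $b_u$, $c_u$ with $d_u$, and $e_u$ with $f_u$. Let path $y$ run from $(0,y)$ to $(s,y)$, zigzagging between file $y$ and its partner. These $6s$ paths cover the board.

The moves between ranks 0 and $s$ form two *rails*, each a path with one cell in every file. Let the first rail be the one through $(0,1)$. Each path $y$ has one end on each rail. By changing its last move we can shift an end from $a_u$ to $c_u$, from $c_u$ to $e_u$, from $d_u$ to $b_u$, or from $f_u$ to $d_u$. After the shifts below, we join two ends that share a cell. We join the remaining ends in consecutive pairs along the rail, which covers exactly the vacated cells.

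On the first rail, shift $a_1,\ldots,a_{s-1}$, $c_1$, $c_2$, and $f_0,\ldots,f_{s-2}$. Then replace the edges $(1,b_1)(0,c_1)$ and $(2,c_1)(1,d_1)$ by $(1,b_1)(2,c_1)$ and $(0,c_1)(1,d_1)$. The paths are now joined in the pairs
$$\begin{gathered}a_0b_0;\quad b_1b_2,\ldots,b_{s-3}b_{s-2};\quad b_{s-1}c_0;\quad e_1a_2;\quad d_{s-1}e_0;\quad e_3e_4,\ldots,e_{s-3}e_{s-2};\\ e_{s-1}f_{s-1};\quad a_uc_u\ (u\ne0,2);\quad c_2e_2;\quad d_uf_u\ (u\ne s-1).\end{gathered}$$
On the second rail, shift $a_1$, $a_4$, $c_1$, $c_4,\ldots,c_{s-1}$, and every $d_u$. This gives the pairs
$$\begin{gathered}a_0a_2;\quad a_3a_5;\quad a_6a_7,\ldots,a_{s-2}a_{s-1};\quad c_0a_1;\quad c_2c_3;\quad a_4e_0;\quad e_2e_3;\\ f_0f_1,\ldots,f_{s-2}f_{s-1};\quad b_ud_u\ (\text{all }u);\quad c_ue_u\ (u\ne0,2,3).\end{gathered}$$
Together these pairs make one circuit:
$$\begin{gathered}a_0,a_2,e_1,c_1,a_1,c_0,b_{s-1},d_{s-1},e_0,a_4,c_4,e_4,e_3,e_2,c_2,c_3,a_3,\\ a_5,c_5,e_5,\ e_6,c_6,a_6,\ \ldots,\ e_{s-1},f_{s-1},\\ f_{s-2},d_{s-2},b_{s-2},\ b_{s-3},d_{s-3},f_{s-3},\ \ldots,\ f_0,d_0,b_0.\end{gathered}$$
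Terms with subscripts 6 or 7 are absent when $s=6$. ∎

Two intervals remain unsettled. When $\frac83r\le s<3r$, we have shown only that $4sN<A(r,s)\le4N^2$. When $\frac43r\le s<2r$, the proof of Theorem 4 shows that any board of area less than $4N^2$ with a tour has size $N\times n$ with $n\ge4s+2r$. If in addition $s<\frac32r$, then $n=4s+2r$ is the only candidate. Jelliss [1] found tours on that board for the $\{2,3\}$- and $\{3,4\}$-leapers. Which other leapers in this interval can tour it?
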